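\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unique continuation for sublinear equations]{A short proof of unique continuation for sublinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Soave and Weth that a solution of $-\dv(A(x)\nabla u)=V(x)u+f(x,u)$, with $A$ Lipschitz and $f$ sublinear, cannot vanish on an open set unless it is trivial. We divide $u$ by a high power of a shifted distance function and write down one vector field whose divergence has a pointwise sign. The divergence theorem then gives the result.
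\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a domain. An elliptic equation has the \emph{unique continuation property} in $\Omega$ if zero is its only solution vanishing on a nonempty open subset. For linear equations with Lipschitz leading coefficients and a bounded potential this is classical, see \cite{AKS,GL}. The linear theory also covers $-\Delta u=f(u)$ as long as $f(u)/u$ is bounded. It does not cover
\begin{equation}\label{model}
-\Delta u=f_q(u)\qquad\text{in $\Omega$},
\end{equation}
where $f_q(s)=|s|^{q-2}s$ for $1<q<2$ and $f_1(s)=\sgn(s)$. Here the sign matters. A suitable multiple of $t_+^{2/(2-q)}$ solves $u''=f_q(u)$, whereas for $-u''=f_q(u)$ such solutions are excluded by conservation of the energy $(u')^2+\frac2q|u|^q$. Soave and Weth \cite{SW} showed that the latter conclusion persists in every dimension.

\begin{theorem}\label{thm:model}
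For $1\le q<2$, the only weak solution $u\in H^1_{\loc}(\Omega)$ of \eqref{model} which vanishes on a nonempty open set is $u\equiv0$.
\end{theorem}

Their main result concerns the equation
\begin{equation}\label{general}
-\dv(A(x)\nabla u)=V(x)u+f(x,u)\qquad\text{in $\Omega$},
\end{equation}
where $f$ is a Borel function with primitive $F(x,s)=\int_0^sf(x,t)\,dt$. The hypotheses are as follows.
\begin{itemize}
\item[(A1)] $A:\Omega\to\R^{N\times N}$ is locally Lipschitz, symmetric and positive definite.
\item[(A2)] $V\in L^\infty_{\loc}(\Omega)$.
\item[(A3)] $f\in L^\infty_{\loc}(\Omega\times\R)$, and for some $\eps_0,\kappa_1,\kappa_2>0$ and $q<2$:
\begin{itemize}
\item[i)] $0<f(x,s)s\le qF(x,s)$ a.e. in $\Omega\times(-\eps_0,\eps_0)$;
\item[ii)] $F(\cdot,s)\in C^1(\Omega)$ whenever $|s|<\eps_0$;
\item[iii)] $|\nabla_xF|\le\kappa_1F$ in $\Omega\times(-\eps_0,\eps_0)$;
\item[iv)] $F(\cdot,\pm\eps_0)\ge\kappa_2$ in $\Omega$.
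\end{itemize}
\end{itemize}

Since the graph of $u$ is a null set, the expression $f(x,u(x))$ depends on the representative of $f$. In \cite{SW} the function $F(x,u(x))$ is differentiated by the chain rule, so $f$ is tacitly taken to be a true derivative of $F$. We use this convention in a weak form: $f$ is locally bounded, and there is a null set $\mathcal N\subset\R$ such that, for $x\in\Omega$ and $s\in(-\eps_0,\eps_0)\setminus\mathcal N$, the value $f(x,s)$ lies between the lower and the upper derivative of $F(x,\cdot)$ at $s$. The last condition is automatic if $f$ is continuous in $s\neq0$, or is a finite sum of products $c(x)h(s)$. In general it only selects a representative of $f$ and does not restrict $F$. Without some such convention the next theorem would be false, see Remark~\ref{rem:example}.

\begin{theorem}\label{thm:main}
Under (A1)--(A3), the only weak solution $u\in H^1_{\loc}(\Omega)\cap L^\infty_{\loc}(\Omega)$ of \eqref{general} which vanishes on a nonempty open set is $u\equiv0$.
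\end{theorem}

The proof in \cite{SW} controls an Almgren frequency, building on \cite{GL,GS}. R\"uland \cite{Ru} gave a second approach, through a Carleman estimate whose main part includes the nonlinearity. For variable coefficients it uses the geodesic coordinates of \cite{AKS} and requires $f$ to be differentiable in $x$ and in $s\ne0$. Under a further growth condition it also yields strong unique continuation. For the Laplacian, Soave and Terracini \cite{ST} obtained the strong property for all $1\le q<2$ from Weiss-type monotonicity formulas. Closest to our method are the papers of Banerjee, Garofalo and Manna \cite{BGM} and of Banerjee and Manna \cite{BM}. They derive Carleman estimates for Baouendi--Grushin operators by conjugating with a weight and applying a Rellich identity, and deduce strong unique continuation for sublinear equations, again under more restrictive assumptions on $f$ than (A3).

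Our aim is to prove Theorem~\ref{thm:main} by an argument close to the one-dimensional energy argument. If $u$ vanishes for $|x|<R$, we put
\[
w=\rho^{-k}u,\qquad \rho=|x|-R+\delta,
\]
and multiply the equation for $w$ by $\rho$ times the conormal derivative of $w$. Up to a divergence, this produces four terms of the same sign. In the shell $R<|x|<R+\delta$, all errors due to $A$, $V$ and the $x$-dependence of $F$ are smaller than their sum by a factor of order $\delta$, pointwise and uniformly in $k$. We integrate once and let $k\to\infty$. No frequency function, normalization of $A$, cut-off function or separate gradient estimate is needed.

The ingredients have a long history. Energies of $|x|^mu$ with a large parameter were used by Kato \cite{Ka}, and negative powers of a shifted distance are classical weights for the Cauchy problem \cite{Ca}. The Rellich identity is a standard route to Carleman estimates with Lipschitz coefficients, see \cite{BV}. The favourable sign of $2F-sf$ drives the proofs in \cite{SW,Ru}, and ours as well. What we add is the combination of weight and multiplier which reduces the theorem to the single identity \eqref{identity} below.

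\begin{remark}
We use neither (A3)iv) nor the first inequality in (A3)i). Thus $f\equiv0$ is allowed, and linear unique continuation is a by-product of the proof rather than an input. We do not recover the strong unique continuation results quoted above.
\end{remark}

Section~\ref{sec:model} shows the idea for \eqref{model}, where there are no error terms. Section~\ref{sec:general}, which is independent of it, contains the proof of Theorem~\ref{thm:main}. In the Appendix we justify the chain rule for rough $f$.

\section{The model problem}\label{sec:model}

We write $B_r$ for the ball of radius $r$ about the origin, and $S_r=\partial B_r$.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
As $|f_q(u)|\le1+|u|$, the usual bootstrap gives $u\in C^1(\Omega)\cap H^2_{\loc}(\Omega)$. By translation and connectedness, it is enough to show that if $u$ vanishes near $0$ and $\overline{B_R}\subset\Omega$, then $u\equiv0$ in $B_R$.

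Take $k$ so large that $\beta:=k(2-q)-2>0$, and let $w(t,\theta):=e^{-kt}u(e^t\theta)$ for $t\le T:=\log R$ and $\theta\in\Sph$. Then
\[
w_{tt}+\Delta_\theta w+k(k+N-2)w+e^{-\beta t}f_q(w)=-(2k+N-2)w_t .
\]
The energy
\[
E(t):=\int_{\Sph}\Bigl(w_t^2-|\nabla_\theta w|^2+k(k+N-2)w^2+\frac2q e^{-\beta t}|w|^q\Bigr)
\]
is absolutely continuous and vanishes near $t=-\infty$. Multiplying the equation by $2w_t$, we get
\[
-E'(t)=\int_{\Sph}\Bigl(2(2k+N-2)w_t^2+\frac{2\beta}{q}e^{-\beta t}|w|^q\Bigr).
\]
We integrate over $t<T$, using $-E(T)\le\int_{\Sph}|\nabla_\theta w(T,\cdot)|^2$ and
\[
e^{-\beta t}|w|^q=e^{(2-2k)t}|u(e^t\theta)|^q\ge R^{-2k}e^{2t}|u(e^t\theta)|^q.
\]
The factors $R^{-2k}$ cancel, and we are left with
\[
\frac{2\beta}{q}\int_{B_R}|x|^{2-N}|u|^q\le R^{3-N}\int_{S_R}|\nabla u|^2 .
\]
Since $\beta\to\infty$ as $k\to\infty$, it follows that $u\equiv0$ in $B_R$.
\end{proof}

\section{The general case}\label{sec:general}

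Put $L:=\dv(A\nabla\,\cdot\,)$, and let $u$ be a solution as in Theorem~\ref{thm:main}. Since $A$ is locally Lipschitz and $Lu\in L^\infty_{\loc}(\Omega)$, interior regularity gives $u\in H^2_{\loc}(\Omega)\cap C^1(\Omega)$, and \eqref{general} holds a.e.; see \cite[Theorem 8.8]{GT} and \cite[Theorem 3.13]{HL}. The assumptions on $f$ enter only through the following statement.

\begin{lemma}\label{lem:chain}
In the open set $\{|u|<\eps_0\}$, let $\Phi:=F(\cdot,u)$, and let $g:=f(\cdot,u)$ where $\nabla u\ne0$ and $g:=0$ elsewhere. Then $\Phi$ is nonnegative and locally Lipschitz, and a.e. in this set
\[
|Lu+g|\le|Vu|,\qquad gu\le q\Phi,\qquad|\nabla\Phi-g\nabla u|\le\kappa_1\Phi .
\]
\end{lemma}

These inequalities are just the equation, (A3)i), and the chain rule combined with (A3)iii). The verification for a merely Borel $f$ is in the Appendix. Theorem~\ref{thm:main} now reduces to a local result.

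\begin{theorem}\label{thm:local}
Let $0<R<R_1$, $q<2$ and $K>0$. Let $A$ be Lipschitz, symmetric and positive definite on $\overline{B_{R_1}}$. Suppose that $u\in C^1(\overline{B_{R_1}})\cap H^2(B_{R_1})$, $g\in L^\infty(B_{R_1})$ and a Lipschitz function $\Phi\ge0$ satisfy
\begin{equation}\label{structure}
|Lu+g|\le K|u|,\qquad gu\le q\Phi,\qquad|\nabla\Phi-g\nabla u|\le K\Phi
\end{equation}
a.e. in $B_{R_1}$. If $u=\Phi=0$ in $B_R$, then $u=0$ in $B_{R+\delta}$ for some $\delta>0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U\ne\varnothing$ be the interior of $\{u=0\}$. If $U\ne\Omega$, there is a point $x_*\in\partial U\cap\Omega$. Choose $x_0\in U$ with $|x_0-x_*|<\frac12\dist(x_*,\R^N\setminus\Omega)$, and translate so that $x_0=0$. The largest ball $B_R$ contained in $U$ has $R\le|x_*|$, hence $\overline{B_R}\subset\Omega$. By continuity, $|u|<\eps_0$ on a larger ball $\overline{B_{R_1}}\subset\Omega$. Lemma~\ref{lem:chain} and Theorem~\ref{thm:local} give $B_{R+\delta}\subset U$, against the maximality of $R$.
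\end{proof}

We turn to Theorem~\ref{thm:local}. Fix $\lambda\in(0,1)$ with $A\ge\lambda\,\mathrm{id}$ in $B_{R_1}$, and set
\[
\nu:=\frac{x}{|x|},\qquad Z:=A\nu,\qquad\mu:=\langle Z,\nu\rangle\ge\lambda .
\]
These are Lipschitz functions on $\{R\le|x|\le R_1\}$. For $0<\delta<R_1-R$ let
\[
D:=\{R<|x|<R+\delta\},\qquad\rho:=|x|-R+\delta,
\]
so that $\nabla\rho=\nu$ and $\delta<\rho<2\delta$ in $D$. For $k\ge2$ we define on $\overline D$
\begin{gather*}
w:=\rho^{-k}u,\qquad p:=\langle Z,\nabla w\rangle,\qquad Q:=\langle A\nabla w,\nabla w\rangle,\\
e:=|\nabla w|^2+k^2\rho^{-2}w^2+\rho^{-2k}\Phi,
\end{gather*}
and the vector field
\begin{equation}\label{X}
X:=\underbrace{\rho\,(2pA\nabla w-QZ)}_{X_1}
+\underbrace{k(k-1)\rho^{-1}w^2\mu Z}_{X_2}
+\underbrace{2\rho^{1-2k}\Phi Z}_{X_3}.
\end{equation}
The notation $O(h)$ stands for a quantity bounded in modulus by $Ch$ a.e. in $D$, where $C$ depends only on $N,A,R,R_1,K$. In particular, \emph{$C$ is independent of $k$ and $\delta$}.

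\begin{proposition}\label{prop:identity}
Almost everywhere in $D$,
\begin{equation}\label{identity}
\begin{split}
-\dv X={}&(4k-2)p^2+\mu Q+k(k-1)\mu^2\rho^{-2}w^2\\
&+2\mu\rho^{-2k}\bigl((2k-1)\Phi-kgu\bigr)+O(\rho e).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
From $u=\rho^kw$ we obtain
\[
\rho^{-k}Lu=Lw+2k\rho^{-1}p+k(k-1)\mu\rho^{-2}w+k\rho^{-1}w\dv Z .
\]
The last term is $O(\sqrt e)$, and so is $\rho^{-k}(Lu+g)=O(|w|)$. Hence
\begin{equation}\label{eqw}
Lw+k(k-1)\mu\rho^{-2}w+\rho^{-k}g=-2k\rho^{-1}p+O(\sqrt e).
\end{equation}

We compute the three divergences. Since $A$ and $Z$ are Lipschitz and $A$ is symmetric,
\[
\nabla p=(D^2w)Z+O(|\nabla w|),\qquad\nabla Q=2(D^2w)A\nabla w+O(|\nabla w|^2).
\]
The second derivatives thus cancel in $2\langle\nabla p,A\nabla w\rangle-\langle\nabla Q,Z\rangle$, and we have the Rellich identity $\dv(2pA\nabla w-QZ)=2pLw+O(|\nabla w|^2)$. As $\langle A\nabla w,\nu\rangle=p$, this gives
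\begin{equation}\label{X1}
\dv X_1=2\rho p\cdot Lw+2p^2-\mu Q+O(\rho e).
\end{equation}
Next, since $\dv(\mu Z)=O(1)$,
\begin{equation}\label{X2}
\dv X_2=2\rho p\cdot k(k-1)\mu\rho^{-2}w-k(k-1)\mu^2\rho^{-2}w^2+O(\rho e).
\end{equation}
Finally, by \eqref{structure},
\[
\dv(\Phi Z)=g\langle\nabla u,Z\rangle+O(\Phi)=\rho^kgp+k\mu\rho^{-1}gu+O(\Phi),
\]
and therefore
\begin{equation}\label{X3}
\dv X_3=2\rho p\cdot\rho^{-k}g-2\mu\rho^{-2k}\bigl((2k-1)\Phi-kgu\bigr)+O(\rho e).
\end{equation}
By \eqref{eqw} and $p=O(\sqrt e)$, the first terms on the right of \eqref{X1}, \eqref{X2} and \eqref{X3} add up to $-4kp^2+O(\rho e)$. This proves \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $k\ge\max\{2,\frac{2}{2-q}\}$. Then $k(k-1)\ge k^2/2$, and by \eqref{structure}
\[
(2k-1)\Phi-kgu\ge\bigl(k(2-q)-1\bigr)\Phi\ge\Phi .
\]
So \eqref{identity} yields $-\dv X\ge(\lambda^2/2-C\rho)\,e$. Since $\rho<2\delta$, we can fix $\delta$, independently of $k$, such that
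\[
-\dv X\ge\frac{\lambda^2}{4}\,e\ge\frac{\lambda^2k^2}{16\delta^2}\,\rho^{-2k}u^2\qquad\text{a.e. in $D$}.
\]
The field $X$ belongs to $C(\overline D)\cap H^1(D)$, so the divergence theorem applies. On $S_R$ we have $X=0$, because $u$, $\nabla u$ and $\Phi$ vanish there. On $S_{R+\delta}$ we have $\rho=2\delta$, and \eqref{X} shows that $|X|\le C_1k^2(2\delta)^{-2k}$ with $C_1$ independent of $k$. Consequently
\[
\int_D\Bigl(\frac{2\delta}{\rho}\Bigr)^{2k}u^2\le C_2,
\]
with $C_2$ independent of $k$. As $2\delta/\rho>1$ in $D$, letting $k\to\infty$ gives $u=0$ in $D$.
\end{proof}

\appendix
\section{}

This appendix concerns only the meaning of $f(x,u(x))$ for rough $f$.

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
By (A3)iii) we have $F\ge0$ for $|s|<\eps_0$, so we may assume $q>0$. In this range $F$ is locally Lipschitz: in $s$ because $f$ is locally bounded, and in $x$ by ii) and iii). Hence $\Phi$ is nonnegative and locally Lipschitz. The first inequality follows from \eqref{general}, since $D^2u=0$, and thus $Lu=0$, a.e. on $\{\nabla u=0\}$; see \cite[Lemma 7.7]{GT}.

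The set $u^{-1}(\mathcal N)\cap\{\nabla u\ne0\}$ is null, because near each of its points $u$ is a coordinate of a $C^1$ chart. So a.e. $x\in\{|u|<\eps_0\}$ has the following properties: $\Phi$ is differentiable at $x$; condition i) holds at $(x,t)$ for a.e. $t\in(-\eps_0,\eps_0)$; and either $\nabla u(x)=0$ or $u(x)\notin\mathcal N$. Fix such a point and put $s:=u(x)$. Estimating $F(y,u(y))-F(x,u(y))$ by iii), we find that, as $y\to x$,
\begin{equation}\label{expansion}
\bigl|F(x,u(y))-F(x,s)-\langle\nabla\Phi(x),y-x\rangle\bigr|\le\bigl(\kappa_1\Phi(x)+o(1)\bigr)|y-x| .
\end{equation}
If $\nabla u(x)=0$, this gives $|\nabla\Phi(x)|\le\kappa_1\Phi(x)$, which suffices since $g(x)=0$.

Let $\nabla u(x)\ne0$. The two remaining inequalities are convex conditions on $g(x)$. By our convention, it is therefore enough to prove them with $g(x)$ replaced by an arbitrary limit
\[
\ell=\lim_{j\to\infty}\frac{F(x,s_j)-F(x,s)}{s_j-s},\qquad s_j\to s .
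\]
By i), the quotient $F(x,t)/|t|^q$ is nonincreasing in $|t|$ on either side of $0$. This gives $\ell s\le qF(x,s)$, the case $s=0$ being trivial. If $\eta$ is a unit vector with $\partial_\eta u(x)\neq0$, then $s_j=u(x+h_j\eta)$ for large $j$, with $h_j\to0$, and \eqref{expansion} gives $|\ell\,\partial_\eta u(x)-\partial_\eta\Phi(x)|\le\kappa_1\Phi(x)$. Such vectors $\eta$ are dense in $\Sph$, so $|\nabla\Phi(x)-\ell\nabla u(x)|\le\kappa_1\Phi(x)$.
\end{proof}

\begin{remark}\label{rem:example}
Theorem~\ref{thm:main} cannot hold for arbitrary Borel representatives of $f$. Let $\Omega=(-1,2)$, $A=1$, $V=0$ and $\psi(x)=\frac16x(x-1)(2-x)$. Define $u(x)=0$ for $x\le0$, and
\[
u(x)=(-4)^{-j}\psi(2^jx)\qquad\text{for $2^{-j}\le x<2^{1-j}$, $\ j=0,1,2,\dots$}
\]
Since $\psi(1)=\psi(2)=0$, $\psi'(2)=-2\psi'(1)$ and $\psi''(x)=1-x$, we have $u\in C^{1,1}(\Omega)$, and $0<-uu''\le|u|$ wherever $u\ne0$. Put $f(x,s)=-u''(x)$ if $s=u(x)\ne0$, and $f(x,s)=\sgn(s)$ otherwise. Then $F(x,s)=|s|$, (A3) holds with $q=1$, and $-u''=f(x,u)$ a.e., although $u$ vanishes on $(-1,0)$. What fails here is the chain rule for $F(x,u(x))$, on which both \cite{SW} and the present proof rely. For any representative for which the conclusions of Lemma~\ref{lem:chain} hold, Section~\ref{sec:general} applies unchanged.
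\end{remark}

\end{document}
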